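\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tPio}{\widetilde{\Pi}^{\circ}}
\newcommand{\tDD}{\widetilde{\mathbb{D}}}
\newcommand{\Mato}{\mathrm{Mat}^{\circ}}
\newcommand{\rI}{\overrightarrow{I}}
\newcommand{\lI}{\overleftarrow{I}}
\newcommand{\rt}{\overrightarrow{\tau}}
\newcommand{\lt}{\overleftarrow{\tau}}
\newcommand{\rM}{\overrightarrow{\mathbb{M}}}
\newcommand{\lM}{\overleftarrow{\mathbb{M}}}
\newcommand{\rd}{\overrightarrow{\partial}}
\newcommand{\ld}{\overleftarrow{\partial}}
\newcommand{\sF}{\overset{\bullet\rightarrow}{\mathbb{F}}}
\newcommand{\tF}{\overset{\bullet\leftarrow}{\mathbb{F}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sgn}

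\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{A direct proof of the twist theorem for positroid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the theorem of Muller and Speyer relating
the \emph{boundary measurement map} of a reduced graph to the \emph{twist} of
its open positroid variety. The theorem says that each face Pl\"ucker
coordinate of the twisted point is the reciprocal of the weight of one
matching.

The original proof builds a graph from bridges and then carries the formula to
other graphs by local moves. Ours works on the given graph. One determinant
computation shows that the product of the Pl\"ucker coordinate and the weight
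is the same for all faces around a white vertex, and this product is $1$ at
the boundary.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Section~\ref{sec informal} describes the argument, and
Section~\ref{sec earlier} says where its ingredients come from. The
definitions occupy Sections~\ref{sec notation}--\ref{sec faces}, and the
theorem is stated in Section~\ref{sec statement}.

\subsection{Informal summary}\label{sec informal}

Nonzero edge weights $z$ on a reduced graph determine a $k\times n$ matrix
$A$, whose maximal minors count weighted matchings. Each face $f$ carries a
$k$-element set $I(f)$ and a matching $M(f)$. The heart of
\cite[Theorem~7.1]{MS17} is the identity
\[ z^{M(f)}\,\Delta_{I(f)}(\rt(A))=1, \]
where $\rt(A)$ is the right twist of $A$.

To prove it, we use the Kasteleyn matrix to place a vector $v_w\in\CC^k$ at
each white vertex $w$. The sets $I(f)$ of the faces around $w$ share $k-1$
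elements, and the corresponding columns of $\rt(A)$ are orthogonal to $v_w$.
So, up to a common factor, the minor at $f$ is the pairing of its remaining
column with $v_w$. This pairing is an alternating product of weights along a
strand, and its reciprocal is the part of $z^{M(f)}$ which depends on $f$.
Thus the left side of the identity is constant around $w$, and hence on the
whole graph. At a boundary face it is a unitriangular determinant.

\subsection{Earlier work}\label{sec earlier}

The theorem and the definitions in its statement are taken from Muller and
Speyer \cite{MS17}, who extended work of Berenstein, Fomin and Zelevinsky
\cite{BFZ96}, Talaska \cite{Tal11}, and Marsh and Scott \cite{MaS16}. Their
proof follows the twist through the addition of a bridge, checks the formula
under urban renewal, and appeals to Postnikov's theorem that reduced graphs
with the same positroid are connected by moves. Galashin and Lam \cite{GL22}
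later extended the twist to Richardson varieties by Lie-theoretic methods, for
parametrizations attached to reduced words.

The closest precedent for our method is due to Affolter, Glick, Pylyavskyy and
Ramassamy \cite{AGPR24}. They place vectors at white vertices, label vertices
by strands, and recover each vector up to scale by intersecting hyperplanes
normal to columns of the twist. They point to an analogous construction of
Fock \cite{Foc15} on the torus. This gives them a direct inversion of the
boundary measurement map, which relies on the earlier sections of \cite{MS17}.
Lemma~\ref{config}, Lemma~\ref{strand}(1) and the construction in
Proposition~\ref{onto} are versions of their ideas, proved here from scratch.

We also keep some arguments of \cite{MS17}. Section~\ref{sec twist} condenses
their Section~6, and Lemma~\ref{unique} is the Euler characteristic argument
of their Proposition~5.13. The identities of Lemma~\ref{wedges} are those of
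their Lemma~5.1, with a different proof. As far as we know, the new steps are
that proof and the computation in Section~\ref{sec white}, which evaluates the
twisted minors, signs included, by means of a matching attached to a white
vertex.

We quote three results: Postnikov's properties of strands, without which the
theorem cannot be stated; Kasteleyn's sign rule; and the irreducibility of
positroid varieties, which is needed only to speak of rational maps. We do not
use bridge decompositions, urban renewal, connectivity under moves, Oh's
description of positroids, or the dimension of a positroid variety.

\subsection{Notations}\label{sec notation}

Put $[n]=\{1,\dots,n\}$ and $\GG_m=\CC^\times$, and let $\langle\ ,\ \rangle$
be the standard bilinear form on $\CC^k$. The columns of a $k\times n$ matrix
$A$ are written $A_a$, with $A_{a+n}=A_a$. Sets of indices are read modulo
$n$, and $\Delta_I(A)$ is the minor on the columns $I\subset[n]$, taken in
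increasing order. We assume $k\geq1$.\footnote{When $k=0$, all six spaces in
Theorem~\ref{main} are $\GG_m$, the horizontal maps are to be read as
inversion, and there is nothing to prove.}

\subsection{Positroid varieties and their twists}

Let $A$ be a $k\times n$ matrix of rank $k$. Its \newword{Grassmann necklace}
and \newword{reverse Grassmann necklace} consist of the bases
\begin{align*}
\rI_a&=\{c\in[a,a+n) : A_c\notin\spn(A_a,\dots,A_{c-1})\},\\
\lI_c&=\{a\in(c-n,c] : A_a\notin\spn(A_{a+1},\dots,A_c)\}.
\end{align*}
Either necklace carries the same information as the ranks
\[ r_A(a,c):=\dim\spn(A_a,\dots,A_c)=|\rI_a\cap[a,c]|=|\lI_c\cap[a,c]|
\qquad(a\leq c<a+n). \]
For a positroid $\cM$, let $\Mato(\cM)$ be the variety of matrices with the
same necklaces as a matrix whose column matroid is $\cM$. The quotient
$\tPio(\cM)=SL_k\backslash\Mato(\cM)$ is the cone over the \newword{open
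positroid variety}, with the origin removed. It is irreducible
\cite[Theorem~5.9]{KLS13}.

The \newword{right twist} and \newword{left twist} of $A$ are the $k\times n$
matrices determined by
\[ \langle\rt(A)_a,A_c\rangle=\delta_{ac}\quad(c\in\rI_a),\qquad\qquad
\langle\lt(A)_c,A_a\rangle=\delta_{ac}\quad(a\in\lI_c). \]

\subsection{The boundary measurement map}

Let $G$ be a graph in a disc, with edges $E$, faces $F$ and internal vertices
$V$. The internal vertices are properly colored black and white. The boundary
vertices are numbered $1,\dots,n$ clockwise, and each has a single edge, which
leads to an internal vertex. These edges are the \emph{boundary edges}, and
the others are \emph{internal}. Let $f_a$ be the face which touches the
boundary between $a$ and $a+1$.

A \newword{matching} is a set $M$ of edges covering every internal vertex
once. Its boundary $\partial M\subset[n]$ consists of the covered boundary
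vertices with a white neighbor and the uncovered ones with a black neighbor.
We assume that a matching exists. The sets $\partial M$ have a common size
$k$, and they form the positroid $\cM$ of $G$. For $z\in\GG_m^E$, put
\[ z^M=\prod_{e\in M}z_e,\qquad D_I(z)=\sum_{\partial M=I}z^M,\qquad
\tDD(z)=(D_I(z))_I. \]
A \newword{gauge transformation} by $t$ at $v\in V$ multiplies the weights of
the edges at $v$ by $t$, and so multiplies every $z^M$ by $t$. Let
$\GG_m^{V-1}\subset\GG_m^V$ be the subgroup whose coordinates have product
$1$. Then the $z^M$ and the \newword{boundary measurement map} $\tDD$ are
defined on the torus $T=\GG_m^E/\GG_m^{V-1}$.

\subsection{Labels and matchings associated to faces}\label{sec faces}

Mark the midpoint of each internal edge and the boundary end of each boundary
edge. At every corner of a face at an internal vertex $v$, join the two marked
points by an \newword{arc}, directed so that $v$ is on its right if $v$ is
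white and on its left if $v$ is black. We say that the arc \emph{turns around}
$v$. The arcs join up into \newword{strands}, two of which cross at the
midpoint of each internal edge. One strand ends at the boundary vertex $a$,
and one, called $\gamma_a$, starts there.

Throughout, $G$ is \newword{reduced}. All that we use about reduced graphs is
the following; see \cite[Theorem~13.2]{Pos06}, recalled in
\cite[Sections~3.1 and~4.1]{MS17}.
\begin{enumerate}
\item[(R1)] There are no multiple edges, and every component reaches the
boundary. An internal vertex of degree $1$ is adjacent to the boundary; it is
called a \emph{lollipop}.
\item[(R2)] Every strand is one of the $\gamma_a$. No strand meets itself,
except that the strand around a lollipop ends where it starts.
\item[(R3)] Two strands visit their common points in opposite orders.
\end{enumerate}

The \newword{source label} $I(f)$ of a face is the set of $a$ such that $f$,
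with its corners cut off, lies to the left of $\gamma_a$. By (R2) and (R3),
the portions of strands which issue from the marked point of an edge $e$ cut
the disc in two. The part not containing $e$ is the \newword{downstream wedge}
of $e$. Let $M(f)$ be the set of edges whose downstream wedge contains $f$,
and put
\[ \sF=(\Delta_{I(f)})_{f\in F},\qquad \rM(z)=(1/z^{M(f)})_{f\in F}. \]
Define $\tF$ and $\lM$ in the same way, but naming strands by their targets
and using the portions of strands which run into $e$.

\subsection{The main theorem}\label{sec statement}

\begin{theorem}[{Muller--Speyer \cite[Theorem~7.1]{MS17}}]\label{main}
Let $G$ be a reduced graph with positroid $\cM$. The twists are mutually
inverse automorphisms of $\tPio(\cM)$. The maps $\rM,\lM:T\to\GG_m^F$ are
isomorphisms, whose inverses we call $\ld,\rd$. The map $\tDD$ sends $T$ into
$\tPio(\cM)$. The diagram
\[
\begin{tikzcd}[column sep=huge,row sep=large]
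\GG_m^F \arrow[r,shift left,"\rd"] &
T \arrow[l,shift left,"\lM"] \arrow[r,shift left,"\rM"] \arrow[d,"\tDD"] &
\GG_m^F \arrow[l,shift left,"\ld"] \\
\tPio(\cM) \arrow[u,dashed,"\tF"] \arrow[r,shift left,"\rt"] &
\tPio(\cM) \arrow[l,shift left,"\lt"] \arrow[r,shift left,"\rt"] &
\tPio(\cM) \arrow[l,shift left,"\lt"] \arrow[u,dashed,"\sF"']
\end{tikzcd}
\]
of rational maps commutes, and every composite with source in the top row is
regular.
\end{theorem}

\subsection{Outline of paper}

Section~\ref{sec twist} treats the bottom row of the diagram and
Section~\ref{sec matchings} the top row. Section~\ref{sec vectors} introduces
the vectors $v_w$ and follows them along a strand. Section~\ref{sec proof}
proves that the diagram commutes.

\section{The twist}\label{sec twist}

\begin{lemma}\label{twist}
Let $A$ have rank $k$, and write $\tau_a=\rt(A)_a$. Then
\begin{enumerate}
\item $\langle\tau_a,A_c\rangle=\delta_{ac}$ for $a\in\lI_c$;
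\item $\Delta_{\lI_c}(\rt(A))\,\Delta_{\lI_c}(A)=1$;
\item $r_{\rt(A)}=r_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $A_a\neq0$, we have $a\in\rI_a$, which settles the case $a=c$. If
$a<c$, the set $\rI_a\cap(a,c]$ has $r_A(a,c)-1=r_A(a+1,c)$ elements. So it
indexes a basis of $\spn(A_{a+1},\dots,A_c)$, and $\tau_a$ is orthogonal to
this basis.

(2) If $a\leq j$ both lie in $\lI_c$, then $a\in\lI_j$. By (1), the matrix
$(\langle\tau_a,A_j\rangle)_{a,j\in\lI_c}$ is unitriangular.

(3) By (2), the $\tau_j$ with $j\in\lI_c\cap[a,c]$ are independent, so
$r_{\rt(A)}(a,c)\geq r_A(a,c)$. If $j\in[a,c]$, and $l\in\rI_a$ exceeds $c$,
then $l\in\rI_j$ and so $\langle\tau_j,A_l\rangle=0$. These $A_l$ are
$k-r_A(a,c)$ independent vectors, which gives the reverse inequality.
\end{proof}

\begin{cor}\label{inverse}
The twists are mutually inverse automorphisms of $\Mato(\cM)$ and of
$\tPio(\cM)$.
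\end{cor}

\begin{proof}
By (3), $\rt$ preserves $\Mato(\cM)$, and then (1) says that $\lt(\rt(A))=A$.
Reversing the order of the columns exchanges the roles of the two twists. They
are regular on $\Mato(\cM)$ by Cramer's rule. They descend to the quotient
because replacing $A$ by $gA$ multiplies each twist by $(g^{-1})^{\top}$.
\end{proof}

\section{Matchings associated to faces and vertices}\label{sec matchings}

\subsection{A normalization}

It is enough to prove Theorem~\ref{main} when \emph{every boundary vertex has
a white neighbor}. Indeed, suppose that the edge $e$ at $a$ leads to a black
vertex.

If that vertex is a lollipop, then $e$ lies in every matching and every
$M(f)$, the index $a$ lies in no label, and the $a$th column of every matrix
in $\Mato(\cM)$ is zero. Use the gauge to make $z_e=1$, and delete this
component and this column.

Otherwise, insert a white vertex into $e$, giving the weight $z_e$ to the
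inner half and the weight $1$ to the outer half. This identifies the tori $T$,
and matchings correspond with the same weights and boundaries. The two strands
at $a$ acquire one more crossing next to $a$. The face labels are unchanged,
and the wedges of the inner half contain the same faces as those of $e$ did.

Both operations preserve (R1)--(R3) and all the maps in the diagram, so we
adopt the normalization from now on. Let $B$ and $W$ be the sets of black and
white internal vertices. Then $|W|=|B|+k$, and every black vertex has degree
at least $2$.

\subsection{Sums of wedges}

The strands cut the disc into \newword{regions}, one around each internal
vertex and one inside each face. We name a region after its vertex or face.
The definitions of $I(R)$ and $M(R)$ make sense for every region $R$. We
consider two kinds of functions on regions: the indicator $\one_R$ of a single
region, and the indicator $u_e$ of the downstream wedge of $e$.

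The arcs leaving the marked point of $e$ lie in one face, which is
\emph{directly downstream} of $e$. The arcs arriving there lie in the face
\emph{directly upstream}. Of the four regions at the midpoint of an internal
edge, only the face directly downstream is in the wedge. For a face $g$, let
$\beta_g$ be the number of edges of which $g$ is directly downstream. Let
$E_g$ consist of these edges together with the internal edges of which $g$ is
directly upstream. The two kinds of edge alternate around $g$, so an internal
face has $2\beta_g$ edges, all in $E_g$.

\begin{lemma}\label{wedges}
For every internal vertex $v$ and every face $g$,
\[ \sum_{e\ni v}u_e=1-\one_v,\qquad\qquad
\sum_{e\in E_g}u_e=\beta_g-1+\one_g. \]
\end{lemma}

\begin{proof}
Record the jumps of a function $u$ on regions in the formal sum of arcs
\[ du=\sum_\alpha\big(u(\text{left of }\alpha)
-u(\text{right of }\alpha)\big)\,\alpha. \]
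Then $du$ determines $u$ up to a constant. Let $e^\circ$ and $e^\bullet$ be
the portions of strands issuing from $e$ which turn first around its white and
its black end, viewed as sums of arcs. For a boundary edge, $e^\bullet=0$. The
wedge lies to the left of $e^\circ$ and to the right of $e^\bullet$, so
\begin{equation}\label{jump}
du_e=e^\circ-e^\bullet.
\end{equation}
An arc $\alpha$ from $e_1$ to $e_2$ satisfies
\begin{equation}\label{arc}
\alpha=e_1^\circ-e_2^\bullet\ \text{ at a white vertex},\qquad
-\alpha=e_2^\circ-e_1^\bullet\ \text{ at a black vertex}.
\end{equation}

Sum \eqref{arc} over the arcs around $v$. Each edge at $v$ occurs once as
$e_1$ and once as $e_2$, so $-d\one_v=\sum_{e\ni v}du_e$.

Next sum \eqref{arc} over the arcs in $g$. The left sides add up to
$d\one_g$. An internal edge of $g$ is the common tail or the common head of
one white arc and one black arc, and contributes $e^\circ-e^\bullet$ in either
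case. A boundary edge contributes $e^\circ$ as a tail and $0$ as a head. So
$d\one_g=\sum_{e\in E_g}du_e$.

Thus both identities hold up to a constant. The first holds at the region $v$
and the second at the region $g$, so they hold everywhere.
\end{proof}

The wedge of the boundary edge at $a$ is the left side of $\gamma_a$. The
first identity therefore gives the following.

\begin{cor}\label{matching}
For a face $f$, the set $M(f)$ is a matching with boundary $I(f)$; in
particular $|I(f)|=k$. For a white vertex $w$, the set $M(w)$ covers each
vertex of $(V\setminus\{w\})\cup I(w)$ once, and covers no other vertex.
\end{cor}

\subsection{The torus isomorphism}

\begin{prop}\label{torus}
The map $\rM:T\to\GG_m^F$ is an isomorphism.
\end{prop}

\begin{proof}
It is well defined by Corollary~\ref{matching}. For $x\in\GG_m^F$, put
$y_e=\prod_{g:\,e\in E_g}x_g^{-1}$ and $t=\prod_g x_g^{\beta_g-1}$. The second
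identity of Lemma~\ref{wedges} gives $1/y^{M(f)}=t\,x_f$. Let $\ld(x)\in T$ be
the gauge transform of $y$ by $t$ at one vertex. Then $\ld$ is a homomorphism
and $\rM\circ\ld$ is the identity.

Every component of $G$ reaches the boundary, so $\GG_m^V$ acts freely, and
Euler's formula gives $\dim T=|E|-|V|+1=|F|$. Hence the injective homomorphism
$\ld$ is onto.
\end{proof}

\subsection{Uniqueness at boundary faces}

\begin{lemma}\label{unique}
If $f$ is a boundary face, then no matching other than $M(f)$ has boundary
$I(f)$.
\end{lemma}

\begin{proof}
Another such matching would differ from $M(f)$ along alternating cycles. Take
one of them, and let the part of $G$ on or inside it have vertices $V'$, edges
$E'$ and bounded faces $F'$. This graph is connected by (R1), and $M(f)$
restricts to a perfect matching of it. Give an edge the value $-\frac12$ if it
is in $M(f)$ and $\frac12$ otherwise. By Lemma~\ref{wedges}, exactly
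$\beta_g-1$ of the $2\beta_g$ edges of a face $g\in F'$ are in $M(f)$, so the
values around $g$ add up to $1$. The values along the cycle add up to $0$.
Summing over $F'$ gives
\[ |F'|=|E'|-2|E'\cap M(f)|=|E'|-|V'|, \]
contrary to Euler's formula.
\end{proof}

\subsection{Crossing an arc}

Let $\gamma_a$ end at $\pi(a)$, where $a<\pi(a)\leq a+n$. For $a\leq c<a+n$,
the face $f_c$ is to the left of $\gamma_a$ exactly when $c<\pi(a)$. List the
ends of $\gamma_a$ and the vertices it turns around, in order:
\begin{equation}\label{path}
a=b_0,\ w_1,\ b_1,\ w_2,\ \dots,\ b_{m-1},\ w_m,\ b_m=\pi(a).
\end{equation}
The edges which meet $\gamma_a$ are those joining consecutive terms. The white
vertices $w_s$ are on its right.

\begin{lemma}\label{cross}
Let $f$ be the face in which $\gamma_a$ turns around $w_s$. Then
$I(f)=I(w_s)\sqcup\{a\}$, and $M(f)$ is obtained from $M(w_s)$ by
\[ \text{removing }\ b_1w_1,\dots,b_{s-1}w_{s-1}\quad\text{ and adding }\
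b_0w_1,\dots,b_{s-1}w_s. \]
\end{lemma}

\begin{proof}
The regions $f$ and $w_s$ are on the left and right of one arc $\alpha$ of
$\gamma_a$, which gives the first claim. By \eqref{jump}, $u_e(f)-u_e(w_s)$ is
the coefficient of $\alpha$ in $e^\circ-e^\bullet$. The arc $\alpha$ occurs in
$e^\bullet$ exactly for the edges in the first list, and in $e^\circ$ exactly
for those in the second. All of these edges are distinct by (R2).
\end{proof}

Taking $s=m$, we obtain:

\begin{cor}\label{along}
There is a boundary face $f$ such that $M(f)$ contains the $m$ distinct edges
$b_0w_1,\dots,b_{m-1}w_m$. In particular, no strand turns around a vertex
twice.
\end{cor}

\section{Vectors associated to white vertices}\label{sec vectors}

\subsection{The Kasteleyn matrix}

Order $B$ and $W$, and order $B\sqcup[n]$ with $B$ first. Given signs
$\kappa_e=\pm1$ and weights $z$, let $K$ be the matrix with rows $B\sqcup[n]$
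and columns $W$ in which $K_{bw}=\kappa_ez_e$ if $e=bw$ is an edge, and
$K_{bw}=0$ otherwise. For a set of edges $M$, put $K^M=\prod_{bw\in M}K_{bw}$.
A matching $M$ gives a bijection $\sigma_M:B\sqcup\partial M\to W$ between
ordered sets, and so has a sign.

\begin{theorem}[{Kasteleyn's sign rule; see \cite[Theorem~2]{Spe16}}]
\label{kasteleyn}
The signs $\kappa_e$ can be chosen so that the minor of $K$ on the rows
$B\sqcup I$ is $D_I(z)$ for every $k$-element set $I\subset[n]$. Equivalently,
$\sgn(\sigma_M)K^M=z^M$ for every matching $M$.
\end{theorem}

This holds whether or not $G$ is reduced. Fix such signs. A
\newword{configuration} for $z$ is a family of vectors $(v_w)_{w\in W}$
spanning $\CC^k$, with $\sum_wK_{bw}v_w=0$ for all $b\in B$. Its
\newword{boundary} is the matrix $A$ with columns $A_a=K_{aw}v_w$, where $w$
is the neighbor of $a$.

\begin{lemma}\label{config}
The configurations for $z\in\GG_m^E$ form a single $GL_k$-orbit, and one of
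them has $\Delta_I(A)=D_I(z)$ for all $I$.
\end{lemma}

\begin{proof}
By Lemma~\ref{unique}, $D_{I(f_n)}(z)\neq0$. So the submatrix $K_B$ on the
rows $B$ has full rank, and its kernel has dimension $k$. Configurations are
the rows of the matrices $Q$ whose columns form a basis of this kernel, which
proves the first claim. Choose $P$ with $K_BP=\mathrm{Id}$. The square matrix
$(P\ Q)$ is invertible, and we rescale a column of $Q$ to make its determinant
$1$. The second claim now follows from Theorem~\ref{kasteleyn} and
\[ K\,(P\ \ Q)=\begin{pmatrix}\mathrm{Id}&0\\ *&A^{\top}\end{pmatrix}.
\qedhere \]
\end{proof}

Through Section~\ref{sec white}, fix $z$ and a configuration whose boundary
$A$ represents $\tDD(z)$ in this way.

\subsection{Following a strand}

\begin{lemma}\label{strand}
Use the notation \eqref{path}, and put $L_a=\spn(A_c:a<c<\pi(a))$.
\begin{enumerate}
\item If the white vertex $w$ is to the left of $\gamma_a$, then $v_w\in L_a$.
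\item For $1\leq s\leq m$, we have $v_{w_s}\equiv\mu_sA_a\pmod{L_a}$, where
\[ \mu_s=(-1)^{s-1}\,
\frac{K_{b_1w_1}\cdots K_{b_{s-1}w_{s-1}}}{K_{b_0w_1}\cdots K_{b_{s-1}w_s}}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $f$ as in Corollary~\ref{along}. Let $Y$ be the set of white vertices
to the left of $\gamma_a$, and let $X\subset B\sqcup[n]$ be the set of their
partners in $M(f)$. No $b_s$ lies in $X$, since $b_s$ is matched to $w_{s+1}$
for $s<m$, and the only neighbor of $b_m$ is $w_m$. So no edge at a vertex of
$X$ meets $\gamma_a$. It follows that all neighbors of $X$ lie in $Y$, and
that the boundary vertices in $X$ lie strictly between $a$ and $\pi(a)$. Hence
\[ \sum_{w\in Y}K_{xw}v_w\in L_a\qquad\text{for all }x\in X. \]
By Lemma~\ref{unique}, there is only one way to match $X$ with $Y$. So the
determinant of $(K_{xw})_{x\in X,w\in Y}$ has exactly one nonzero term.
Inverting this matrix proves (1).

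(2) We have $A_a=K_{b_0w_1}v_{w_1}$. For $1\leq s<m$, the neighbors of $b_s$
other than $w_s$ and $w_{s+1}$ are to the left of $\gamma_a$, because
$\gamma_a$ turns around $b_s$ only once. By (1), the relation at $b_s$ becomes
\[ K_{b_sw_s}v_{w_s}+K_{b_sw_{s+1}}v_{w_{s+1}}\equiv0\pmod{L_a}, \]
and (2) follows.
\end{proof}

\begin{prop}\label{necklace}
The reverse necklace of $A$ is given by $\lI_c=I(f_c)$. Consequently
$\tDD(z)\in\tPio(\cM)$.
\end{prop}

\begin{proof}
By Lemma~\ref{strand}(2) with $s=m$, the column $A_{\pi(a)}$ is a nonzero
multiple of $A_a$ modulo $L_a$. So $A_a\in\spn(A_{a+1},\dots,A_{\pi(a)})$.
Thus $a\in\lI_c$ forces $c<\pi(a)$, that is, $a\in I(f_c)$. Both sets have $k$
elements, so they agree. In particular the reverse necklace does not depend on
$z$. When all $z_e=1$, the column matroid of $A$ is $\cM$, so
$A\in\Mato(\cM)$ for every $z$.
\end{proof}

\section{Proof of the main theorem}\label{sec proof}

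Write $\tau_a=\rt(A)_a$. The first two subsections prove the following
formula.

\begin{lemma}\label{key}
For every face $f$, the number $q(f):=z^{M(f)}\Delta_{I(f)}(\rt(A))$ equals
$1$.
\end{lemma}

\subsection{At a boundary face}

Proposition~\ref{necklace} and Lemma~\ref{unique} give $I(f_c)=\lI_c$ and
$z^{M(f_c)}=\Delta_{\lI_c}(A)$. So $q(f_c)=1$ by Lemma~\ref{twist}(2).

\subsection{Around a white vertex}\label{sec white}

Every edge has a white end, so adjacent faces share a white vertex. To prove
Lemma~\ref{key}, it remains to show that $q$ takes a single value on the faces
around a given white vertex $w$.

If $a\leq c<\pi(a)$, then $a\in I(f_c)=\lI_c$. By Lemma~\ref{twist}(1), the
vector $\tau_a$ is therefore orthogonal to $L_a$, and
$\langle\tau_a,A_a\rangle=1$. Lemma~\ref{strand} now gives
\begin{equation}\label{pairing}
\langle\tau_a,v_w\rangle=
\begin{cases}
0&\text{if }a\in I(w),\\
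\mu_s&\text{if $w$ is the vertex $w_s$ of }\gamma_a.
\end{cases}
\end{equation}
In particular $v_w\neq0$. Write $I(w)=\{i_1<\dots<i_{k-1}\}$. If $y$ is
orthogonal to $v_w$, then $\tau_{i_1},\dots,\tau_{i_{k-1}},y$ are $k$ vectors
in a hyperplane. So there is a scalar $\lambda_w$ with
\begin{equation}\label{det}
\det(\tau_{i_1},\dots,\tau_{i_{k-1}},y)=\lambda_w\langle y,v_w\rangle
\qquad\text{for all }y\in\CC^k.
\end{equation}
Let $S$ be the ordered set $(B,i_1,\dots,i_{k-1},*)$, where $*$ is a new
symbol. By Corollary~\ref{matching}, there is a bijection $\rho_w:S\to W$
sending $*$ to $w$ and every other element to its partner in $M(w)$.

Now let $f$ be a face at $w$, and let $\gamma_a$ turn around $w=w_s$ in $f$.
Reading $*$ as $a=b_0$, the matching $M(f)$ gives a second bijection
$\rho_f:S\to W$. Let $\varepsilon$ be the sign of the permutation which sorts
$(i_1,\dots,i_{k-1},a)$. By \eqref{pairing}, \eqref{det} and
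Theorem~\ref{kasteleyn},
\[ \Delta_{I(f)}(\rt(A))=\varepsilon\lambda_w\mu_s,\qquad
z^{M(f)}=\varepsilon\sgn(\rho_f)K^{M(f)}. \]
By Lemma~\ref{cross}, the permutation $\rho_w^{-1}\rho_f$ is the $s$-cycle
$(*\ b_1\ \cdots\ b_{s-1})$, and $\mu_sK^{M(f)}=(-1)^{s-1}K^{M(w)}$. The two
signs $(-1)^{s-1}$ cancel, leaving
\[ q(f)=\lambda_w\sgn(\rho_w)K^{M(w)}. \]
The right side does not depend on $f$. This proves Lemma~\ref{key}.\qed

\begin{example}
Take four white vertices $\bar1,\bar2,\bar3,\bar4$, with $\bar a$ joined to
the boundary vertex $a$. Join a black vertex $b$ to $\bar1,\bar2,\bar3$ with
weights $p,1,r$, and a black vertex $b'$ to $\bar3,\bar4,\bar1$ with weights
$t,1,u$. Give the boundary edges weight $1$. Then
\[ A=\begin{pmatrix}1&p&0&-u\\0&r&1&t\end{pmatrix},\qquad
\rt(A)=\begin{pmatrix}1&1/p&t/u&0\\-p/r&0&1&1/t\end{pmatrix}. \]
At $w=\bar1$ we have $v_w=\pm A_1$ and $I(w)=\{4\}$, and
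$M(w)=\{4\bar4,\,b\bar2,\,b'\bar3\}$ has weight $t$. The strands
$\gamma_1,\gamma_2,\gamma_3$ turn around $w$. Changing $M(w)$ along them
multiplies its weight by $1,\,p,\,u/t$, which are the reciprocals of the
pairings of $\tau_1,\tau_2,\tau_3$ with $A_1$. The resulting matchings have
weights $t,\,pt,\,u$, and the minors $\Delta_{14},\Delta_{24},\Delta_{34}$ of
$\rt(A)$ are $1/t,\,1/(pt),\,1/u$.
\end{example}

\subsection{The image of the boundary measurement map}

Let $U\subset\tPio(\cM)$ be the open set on which no $\Delta_{I(f)}$ vanishes.

\begin{prop}\label{onto}
Every point of $U$ has the form $\rt(\tDD(z))$.
\end{prop}

\begin{proof}
Represent the point by $C\in\Mato(\cM)$, and put $A=\lt(C)$. We construct
weights and a configuration with boundary $A$. For each white vertex $w$, the
$k-1$ columns $C_i$ with $i\in I(w)$ are independent. Let $v_w\neq0$ be
orthogonal to them. If $\gamma_a$ turns around $w$, then $I(w)\cup\{a\}$ is a
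face label, so $\langle C_a,v_w\rangle\neq0$.

If $w$ is the neighbor of the boundary vertex $a$, then $\gamma_a$ turns
around $w$ in $f_a$. By Proposition~\ref{necklace}, $I(w)\sqcup\{a\}=I(f_a)$
is the set $\lI_a$ of every matrix in $\Mato(\cM)$. The definition of $\lt(C)$
then gives $A_a=K_{aw}v_w$ for a nonzero scalar $K_{aw}$.

Let $b\in B$ have neighbors $x_1,\dots,x_\ell$ in cyclic order, with indices
modulo $\ell$. Let $\gamma_{a_j}$ be the strand which turns around $x_j$, $b$
and $x_{j+1}$. The $a_j$ are distinct by Corollary~\ref{along}, and
$I(x_j)=I(b)\setminus\{a_{j-1},a_j\}$. Consider a vector
$y=\sum_jK_{bx_j}v_{x_j}$. It is orthogonal to $C_i$ for all
$i\in I(b)\setminus\{a_1,\dots,a_\ell\}$, and
\[ \langle C_{a_j},y\rangle=K_{bx_j}\langle C_{a_j},v_{x_j}\rangle
+K_{bx_{j+1}}\langle C_{a_j},v_{x_{j+1}}\rangle, \]
where both pairings on the right are nonzero. Starting from $K_{bx_1}=1$,
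choose nonzero $K_{bx_2},\dots,K_{bx_\ell}$ in turn so that this vanishes for
$j=1,\dots,\ell-1$. Then $y$ is orthogonal to the columns indexed by
$I(b)\setminus\{a_\ell\}$. This set is the label of a face at $b$, so $y=0$.

Put $z_e=\kappa_eK_{bw}$ for each edge $e=bw$. The $v_w$ span $\CC^k$ because
$A$ has rank $k$, so they form a configuration for $z$ with boundary $A$. By
Lemma~\ref{config}, the minors of $A$ agree with $\tDD(z)$ up to a common
nonzero factor, which a gauge transformation at one vertex removes. Finally,
$C=\rt(A)$ by Corollary~\ref{inverse}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider first the right-hand square. Its horizontal pairs are mutually
inverse by Corollary~\ref{inverse} and Proposition~\ref{torus}, and $\tDD$
lands in $\tPio(\cM)$ by Proposition~\ref{necklace}. By Lemma~\ref{key}, the
regular map $\Phi=\rt\circ\tDD\circ\ld$ sends $\GG_m^F$ into $U$, and
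$\sF\circ\Phi$ is the identity. By Proposition~\ref{onto}, $\Phi$ is onto $U$.
So $\Phi$ and $\sF|_U$ are inverse isomorphisms.

The square therefore restricts to a commuting square of isomorphisms among
$T$, $\GG_m^F$, $\tDD(T)=\lt(U)$ and $U$. The last two are nonempty open
subsets of the irreducible variety $\tPio(\cM)$, so the square commutes as a
diagram of rational maps.

For the left-hand square, reflect $G$ and rename the boundary vertex $a$ as
$n+1-a$. The strands of the new graph are the reflected strands run backwards.
So left sides are preserved, while sources are exchanged with targets and
downstream with upstream. On matrices, reverse the order of both the rows and
the columns. This renames the maximal minors in the same way, introduces no
sign, and exchanges $\rt$ with $\lt$. Thus the left-hand square for $G$ is the
right-hand square for its reflection.

A composite with source in the top row stays within the open sets just
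described, on which all the arrows are isomorphisms. Hence it is regular.
\end{proof}

\end{document}
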